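\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bT}{\bm{T}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

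\begin{document}

\title[Iterates of the Generalized Spherical Aluthge Transform]{The Functional Calculus and Convergence of the Iterated Generalized Spherical Aluthge Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bT=(V_1P,\dots,V_dP)$ be the spherical polar decomposition of a commuting $d$--tuple of Hilbert space operators, let $0<t<1$, and let $\Delta_t(\bT):=(P^tV_1P^{1-t},\dots,P^tV_dP^{1-t})$. Benhida, Curto, Lee and Yoon proved that the norms of the iterates $\Delta_t^{(n)}(\bT)$ converge to the joint spectral radius of $\bT$. We prove that
\[
\lim_{n\to\infty}\big\|F(\Delta_t^{(n)}(\bT))\big\|=\max_{\bl\in\sigma_T(\bT)}\|F(\bl)\|
\]
for every matrix-valued function $F$ holomorphic on a pseudoconvex neighborhood of the Taylor spectrum $\sigma_T(\bT)$. Their formula is the case where $F$ is the column of coordinate functions. We then determine exactly which spectra force the iterates themselves to converge. If $\sigma_T(\bT)$ is totally disconnected, the iterates converge in norm to a commuting normal $d$--tuple; this covers all commuting tuples of matrices or compact operators. Every other nonempty compact subset of $\C^d$ is the Taylor spectrum of a commuting $d$--tuple whose iterates diverge even in the weak operator topology.
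\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{Intro}

Throughout, $\cH$ is a nonzero complex Hilbert space of any dimension, and $\cB(\cH)$ is its algebra of bounded operators. The Aluthge transform \cite{Alu} sends an operator with polar decomposition $T=V|T|$ to $|T|^{1/2}V|T|^{1/2}$. It preserves the spectrum, and I.B. Jung, E. Ko and C. Pearcy \cite{JKP1,JKP2} began the study of its iterates. Two questions have guided that study: how much of the spectrum can be read from the norms of the iterates, and when do the iterates converge?

We consider both questions for a commuting $d$--tuple $\bT=(T_1,\dots,T_d)$ on $\cH$. Put
\[
P:=(T_1^*T_1+\cdots+T_d^*T_d)^{1/2},\qquad \|\bT\|_2:=\|P\|.
\]
The polar decomposition of the column with entries $T_i$ gives $T_i=V_iP$, where the column with entries $V_i$ is a partial isometry with kernel $\ker P$. For $0<t<1$, the \emph{generalized spherical Aluthge transform} \cite{CuYo,BCLY} is
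\[
\Delta_t(\bT):=(P^tV_1P^{1-t},\dots,P^tV_dP^{1-t}).
\]
We write $\Delta_t^{(n)}$ for the $n$--th iterate of $\Delta_t$, and $\sigma_T$ for the Taylor spectrum.

C. Benhida, R.E. Curto, S.H. Lee and J. Yoon \cite{BCLY} proved that $\Delta_t(\bT)$ is a commuting $d$--tuple with the same Taylor spectrum as $\bT$, and that
\begin{equation}\label{radius}
\lim_{n\to\infty}\big\|\Delta_t^{(n)}(\bT)\big\|_2=\max_{\bl\in\sigma_T(\bT)}\|\bl\|_2 .
\end{equation}
Earlier cases of \eqref{radius} are due to T. Yamazaki \cite{Ya} ($d=1$, $t=\frac12$), T.Y. Tam \cite{Tam} (one invertible operator), and K. Feki and T. Yamazaki \cite{FeYa} ($t=\frac12$). H. Stankovi\'c \cite{Sta} has recently used \eqref{radius} to find the limits of all singular values of the iterates of a compact operator. Our first result extends \eqref{radius} to the holomorphic functional calculus.

\begin{theorem}\label{thmA}
Let $\bT$ be a commuting $d$--tuple on $\cH$ and let $0<t<1$. Let $\Omega\subseteq\C^d$ be a pseudoconvex open set containing $\sigma_T(\bT)$, and let $F:\Omega\to M_m(\C)$ be holomorphic. Then the sequence $\|F(\Delta_t^{(n)}(\bT))\|$ is nonincreasing, and
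\begin{equation}\label{main}
\lim_{n\to\infty}\big\|F(\Delta_t^{(n)}(\bT))\big\|=\max_{\bl\in\sigma_T(\bT)}\|F(\bl)\|.
\end{equation}
\end{theorem}

To recover \eqref{radius}, take the $d\times d$ matrix with first column $(z_1,\dots,z_d)$ and zeros elsewhere. The complement of the zero set of a polynomial is pseudoconvex, so the theorem applies to all rational matrix functions with poles off $\sigma_T(\bT)$. In this sense the Taylor spectrum is asymptotically a complete spectral set for the iterates. When $d=1$ every open set is pseudoconvex, and $F$ may be any matrix function holomorphic near the spectrum. The range of $t$ cannot be enlarged, since $\Delta_0$ is the identity and \eqref{radius} fails for $t=1$ \cite{BCLY}.

\begin{corollary}\label{corW}
Let $\bT$ be a commuting $d$--tuple and let $0<t<1$.
\begin{itemize}
\item[(i)] The closed convex hulls of the joint numerical ranges of $\Delta_t^{(n)}(\bT)$ decrease, and their intersection is the convex hull of $\sigma_T(\bT)$.
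\item[(ii)] If $d=1$ and $\lambda\notin\sigma(T)$, then $\|(\Delta_t^{(n)}(T)-\lambda)^{-1}\|$ decreases to $1/\dist(\lambda,\sigma(T))$.
\end{itemize}
\end{corollary}

For a single matrix and $t=\frac12$, part (i) is due to T. Ando \cite{Ando}. One cannot obtain Theorem \ref{thmA} by applying \eqref{radius} to $F(\bT)$, because $\Delta_t$ does not commute with the functional calculus.

\begin{example}
If $T=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, then $I+\Delta_t(T)=I$. On the other hand, $\Delta_t(I+T)$ is similar to $I+T$, and hence is different from $I$. \qed
\end{example}

We next consider the iterates themselves. J. Antezana, E. Pujals and D. Stojanoff \cite{APS} proved that the iterates of a single matrix converge, as conjectured in \cite{JKP2}. In infinite dimensions even weak convergence can fail \cite{CJL}. The problem of deciding which operators have convergent iterates is raised in \cite{APSs} (see also \cite{Sta}). A recent preprint of N. Bala \cite{Bala}, which we do not use, states norm convergence for a single compact operator and $t=\frac12$. Our second result settles the problem as far as it can be settled in terms of the spectrum, for all $d$ and $t$.

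\begin{theorem}\label{thmB}
Let $K\subseteq\C^d$ be nonempty and compact, and let $0<t<1$. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is totally disconnected.
\item[(ii)] For every commuting $d$--tuple $\bT$ with $\sigma_T(\bT)=K$, the iterates $\Delta_t^{(n)}(\bT)$ converge in norm to a commuting $d$--tuple $\Delta_t^{(\infty)}(\bT)$ of normal operators with joint spectrum $K$.
\item[(iii)] For every commuting $d$--tuple $\bT$ on a separable Hilbert space with $\sigma_T(\bT)=K$, the iterates $\Delta_t^{(n)}(\bT)$ converge in the weak operator topology.
\end{itemize}
\end{theorem}

For instance, the iterates of every operator whose spectrum is a Cantor set converge in norm, while some operator with spectrum $[1,2]$ has weakly divergent iterates.

\begin{corollary}\label{corC}
Let $0<t<1$. The iterates of every commuting $d$--tuple of matrices, of compact operators, or of operators with countable spectra converge in norm to a commuting normal $d$--tuple. The map $\Delta_t^{(\infty)}$ is norm continuous on the set of commuting $d$--tuples on $\cH$ with totally disconnected Taylor spectrum.
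\end{corollary}

For single invertible matrices, continuity of the limit map was proved in \cite{APS}. To our knowledge, Theorems \ref{thmA} and \ref{thmB} are new already for $d=1$, and for $d\ge2$ convergence was not known even for matrices.

Section \ref{Notation} gathers the results we quote and introduces the class of functions we work with. In Section \ref{FC} we prove a dimension-free maximum principle for the iteration (Lemma \ref{maxprin}) and deduce Theorem \ref{thmA}. In Section \ref{Conv} the same principle shows that spectral idempotents converge at a geometric rate. This gives the positive half of Theorem \ref{thmB}; the negative half comes from a Baire category argument.

\section{Notation and Preliminaries}\label{Notation}

Fix $d\ge1$ and $0<t<1$. We abbreviate $\bT^{(n)}:=\Delta_t^{(n)}(\bT)$, with $\bT^{(0)}=\bT$. For $x\in\cH$ we put
\[
\|\bT x\|:=\Big(\sum_i\|T_ix\|^2\Big)^{1/2}=\|Px\|,\qquad \langle\bT x,x\rangle:=(\langle T_1x,x\rangle,\dots,\langle T_dx,x\rangle).
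\]
The joint numerical range is $\{\langle \bT x,x\rangle:\|x\|=1\}$. For a multi-index $\alpha$, let $\bT^\alpha:=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$. If $Q$ is the orthogonal projection onto $(\ker P)^\perp$, the definitions give
\begin{equation}\label{basic}
P^tT_i=T_i^{(1)}P^t,\qquad T_i=T_iQ,\qquad T_i^{(1)}=QT_i^{(1)}Q,
\end{equation}
as well as
\begin{equation}\label{small}
\max\big\{\|\bT x\|,\|\bT^{(1)}x\|\big\}\le\|P\|^t\,\|P^{1-t}x\|.
\end{equation}
In particular, $\|\bT^{(n)}\|_2\le\|\bT\|_2$ for all $n$.

\begin{lemma}[cf. \cite{DySc} for $d=1$]\label{cont}
The map $\Delta_t$ is norm continuous and respects bounded direct sums. The entries of $\Delta_t(\bT)$ lie in the unital $C^*$--algebra generated by $\bT$, and $\Delta_t$ commutes with unital $*$--homomorphisms.
\end{lemma}

\begin{proof}
For $s\ge0$ and $\varepsilon>0$ we have
$0\le s^{1-t}-s(s+\varepsilon)^{-t}\le s^{1-t}\varepsilon/(s+\varepsilon)\le\varepsilon^{1-t}$. Hence
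\[
\big\|T_i^{(1)}-P^tT_i(P+\varepsilon I)^{-t}\big\|\le\|P\|^t\varepsilon^{1-t}.
\]
The maps $\bT\mapsto P^tT_i(P+\varepsilon I)^{-t}$ have all the stated properties, and the approximation is uniform on bounded sets.
\end{proof}

For a compact set $K\subseteq\C^d$, let $\cO(K)$ be the algebra of germs of holomorphic functions near $K$. For $F\in M_m(\cO(K))$ put $\|F\|_K:=\max_{K}\|F(\cdot)\|$. Let $\sigma_\ell(\bT)$ be the joint approximate point spectrum, that is, the set of $\bl\in\C^d$ with $\inf_{\|x\|=1}\|(\bT-\bl)x\|=0$. We use the following facts about commuting tuples.

\begin{itemize}
\item[(S1)] $\sigma_T(\bT)$ is compact, and $\emptyset\ne\sigma_\ell(\bT)\subseteq\sigma_T(\bT)\subseteq\sigma(T_1)\times\cdots\times\sigma(T_d)$ \cite{Tay1,Bun}.

\item[(S2)] If $\partial_{\bT}$ is the boundary map of the Koszul complex, then $\bl\notin\sigma_T(\bT)$ if and only if $\partial_{\bT-\bl}+\partial_{\bT-\bl}^*$ is invertible \cite{Vas,Cu}. Consequently $\sigma_T$ is upper semicontinuous, it is the usual joint spectrum for normal tuples, and it takes finite direct sums to unions. Also, if $\bT_k\to\bT$ in norm, then
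\[
\sigma_T\Big(\bT\oplus\bigoplus_k\bT_k\Big)=\sigma_T(\bT)\cup\bigcup_k\sigma_T(\bT_k).
\]

\item[(S3)] With $K=\sigma_T(\bT)$, Taylor's functional calculus $f\mapsto f(\bT)$ is a unital homomorphism $\cO(K)\to\cB(\cH)$ that sends $z_i$ to $T_i$ and satisfies $\sigma(f(\bT))=f(K)$. If $YT_i=S_iY$ for all $i$, and $f$ is holomorphic near $\sigma_T(\bT)\cup\sigma_T(\bS)$, then $Yf(\bT)=f(\bS)Y$ \cite{Tay2,EsPu}.

\item[(S4)] $\Delta_t(\bT)$ is commuting and $\sigma_T(\Delta_t(\bT))=\sigma_T(\bT)$ \cite{BCLY}.
\end{itemize}

For $F\in M_m(\cO(K))$, the operator $F(\bT)$ on $\cH^m$ is defined entrywise. Operators on $\cH$ act diagonally on $\cH^m$, and we keep the same symbols for them. Thus $F(\bT)$ commutes with each $T_i$.

Pseudoconvexity will enter only through the following property.

\begin{definition}
For $\bmu\in\C^d$, let $\mathcal I_{\bmu}$ be the ideal of $\cO(K)$ generated by $z_1-\mu_1,\dots,z_d-\mu_d$. A germ $f\in\cO(K)$ is \emph{divisible} if for every $\bmu\in\C^d$ there is $a\in\C$ with $f-a\in\mathcal I_{\bmu}$. A matrix of germs is divisible if its entries are.
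\end{definition}

\begin{lemma}\label{div}
Let $K\subseteq\C^d$ be nonempty and compact.
\begin{itemize}
\item[(i)] A function holomorphic on a pseudoconvex open set $\Omega\supseteq K$ is divisible.
\item[(ii)] If $K$ is totally disconnected, every $f\in\cO(K)$ is divisible.
\item[(iii)] If $F\in M_m(\cO(K))$ is divisible, then for each $\bmu\in\C^d$ we can write
\begin{equation}\label{hefer}
F-a_{\bmu}=\sum_{i=1}^d(z_i-\mu_i)G_{\bmu,i},
\end{equation}
where $G_{\bmu,i}\in M_m(\cO(K))$, $a_{\bmu}\in M_m(\C)$ and $\|a_{\bmu}\|\le\|F\|_K$. If $m=1$, we can take $a_{\bmu}\in F(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $a=f(\bmu)$ if $\bmu\in\Omega$, and $a=0$ otherwise. Near each point of $\Omega$, the function $f-a$ is a combination of the $z_i-\mu_i$ with holomorphic coefficients. On a pseudoconvex open set, local membership in a finitely generated ideal implies global membership, by Cartan's Theorem B \cite[Chapter VII]{Hor}.

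(ii) Put $a=f(\bmu)$ if $\bmu\in K$, and $a=0$ otherwise. Each point of $K$ has a neighborhood on which $f-a$ is such a combination. Partition $K$ into finitely many compact sets, each contained in one of these neighborhoods. The pieces have pairwise disjoint neighborhoods, so the local coefficients define germs on $K$.

(iii) If $\mathcal I_{\bmu}=\cO(K)$, let $a_{\bmu}$ be any value of $F$ on $K$. Otherwise, take $a_{\bmu}$ from the definition. For unit vectors $u,v\in\C^m$, the germ $\langle(F-a_{\bmu})u,v\rangle$ lies in a proper ideal, so it vanishes somewhere on $K$. Both assertions about $a_{\bmu}$ follow.
\end{proof}

\section{The Functional Calculus of the Iterated Generalized Spherical Aluthge Transform}\label{FC}

By Lemma \ref{div}(i), Theorem \ref{thmA} is contained in the following statement.

\begin{theorem}\label{thmA2}
Let $\bT$ be a commuting $d$--tuple, let $K=\sigma_T(\bT)$, and let $F\in M_m(\cO(K))$ be divisible. Then $\|F(\bT^{(n)})\|$ decreases to $\|F\|_K$.
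\end{theorem}

The proof follows the positive operators $c^2I-F(\bT^{(n)})^*F(\bT^{(n)})$, where $c$ is an upper bound for the norms, and it has three steps. First, each of these operators dominates an average of the preceding one (Lemma \ref{step}). Second, repeated averaging spreads strict positivity from approximate joint eigenvectors to all vectors in a bounded number of steps (Lemma \ref{maxprin}). Third, on approximate joint eigenvectors $F(\bT^{(n)})$ acts nearly as a constant matrix, uniformly in $n$ (Lemma \ref{local}).

\subsection{One step of the iteration}

Let $d\nu(\rho):=\frac{\sin\pi t}{\pi}\rho^{t-1}\,d\rho$ on $(0,\infty)$. We use the classical formula
\begin{equation}\label{beta}
\int_0^\infty\frac{s^{2t}}{1+\rho s^2}\,d\nu(\rho)=1\qquad(s>0),
\end{equation}
which also gives the integral representation of the weighted geometric mean \cite{KuAn}. Put $C_\rho:=P^t(I+\rho P^2)^{-1}$ and
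\begin{equation}\label{Gamma}
\Gamma_{\bT}(D):=\int_1^2C_\rho\Big(D+\rho\sum_{i=1}^dT_i^*DT_i\Big)C_\rho\,d\nu(\rho).
\end{equation}
The map $\Gamma_{\bT}$ is linear and positive. The integrand is norm continuous, so the construction commutes with unital $*$--homomorphisms.

\begin{lemma}\label{step}
Let $K=\sigma_T(\bT)$ and let $F\in M_m(\cO(K))$ be arbitrary. Put $X=F(\bT)$ and $\widetilde X=F(\bT^{(1)})$. If $c\ge\|X\|$, then
\begin{equation}\label{stepineq}
c^2I-\widetilde X^*\widetilde X\ \ge\ \Gamma_{\bT}(c^2I-X^*X)\ \ge\ 0 .
\end{equation}
In particular, $\|F(\bT^{(n)})\|$ is nonincreasing in $n$.
\end{lemma}

For $d=1$ the last assertion goes back to \cite{FJKP}; see also \cite{AMS}.

\begin{proof}
By \eqref{basic}, (S3) and (S4), we have $\widetilde XP^t=P^tX$ and $\widetilde XQ=Q\widetilde X$. Consider the inner products
\[
\langle u,v\rangle_\rho:=\langle(I+\rho P^2)u,v\rangle,\qquad\text{so that}\qquad\|u\|_\rho^2=\|u\|^2+\rho\sum_i\|T_iu\|^2 .
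\]
By \eqref{beta} and the spectral theorem,
\begin{equation}\label{unital}
\int_0^\infty\|C_\rho y\|_\rho^2\,d\nu(\rho)=\|Qy\|^2\qquad(y\in\cH^m).
\end{equation}

Let $x$ lie in the spectral subspace of $P$ for $[\delta,\infty)$, where $\delta>0$. The integral $w:=\int_0^\infty C_\rho x\,d\nu(\rho)$ converges absolutely, and $P^tw=x$ by \eqref{beta}. Thus $\widetilde Xx=P^tXw$. For every $y$ we obtain
\[
\langle\widetilde Xx,y\rangle=\int_0^\infty\langle XC_\rho x,P^ty\rangle\,d\nu(\rho)=\int_0^\infty\langle XC_\rho x,C_\rho y\rangle_\rho\,d\nu(\rho).
\]
The Cauchy--Schwarz inequality and \eqref{unital} give
$\|\widetilde Xx\|^2\le\int_0^\infty\|XC_\rho x\|_\rho^2\,d\nu(\rho)$.

Let $D:=c^2I-X^*X\ge0$. Using \eqref{unital} with $y=x$, and then $T_iX=XT_i$, we get
\begin{align*}
c^2\|x\|^2-\|\widetilde Xx\|^2
&\ge\int_0^\infty\big(c^2\|C_\rho x\|_\rho^2-\|XC_\rho x\|_\rho^2\big)\,d\nu(\rho)\\
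&=\int_0^\infty\Big\langle\Big(D+\rho\sum_iT_i^*DT_i\Big)C_\rho x,C_\rho x\Big\rangle\,d\nu(\rho)
\ \ge\ \langle\Gamma_{\bT}(D)x,x\rangle .
\end{align*}
By density, \eqref{stepineq} holds on $\Ran Q$.

Both sides of \eqref{stepineq} commute with $Q$, so it remains to consider $\ker P$, where $\Gamma_{\bT}(D)$ vanishes. If $\ker P\ne0$, then $\bm0\in K$, and both $\bT$ and $\bT^{(1)}$ vanish on $\ker P$. By (S3), applied to the inclusion of $\ker P$, both $X$ and $\widetilde X$ act there as the matrix $F(\bm0)$. Hence $\|\widetilde Xx\|=\|Xx\|\le c\|x\|$ for $x\in\ker P$.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{maxprin}
For all $R,\varepsilon>0$ there is an integer $N=N(d,t,R,\varepsilon)\ge1$ with the following property. Let $\bT$ be a commuting $d$--tuple on any Hilbert space, with $\|\bT\|_2\le R$. Let $D_0,D_1,\dots$ be operators such that, for every $j\ge0$, we have $0\le D_j\le I$ and
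\begin{itemize}
\item[(a)] $D_{j+1}\ge\Gamma_{\bT^{(j)}}(D_j)$;
\item[(b)] $\langle D_jx,x\rangle+\|(\bT^{(j)}-\bl)x\|^2\ge\varepsilon\|x\|^2$ for all vectors $x$ and all $\bl\in\C^d$.
\end{itemize}
Then $D_j\ge\frac1NI$ for some $j\le N$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $n\ge1$ there are a Hilbert space $\cH_n$, a tuple $\bT_n$ and operators $D_{n,j}$ satisfying the hypotheses, with $\min\sigma(D_{n,j})<1/n$ for all $j\le n$.

\medskip
\textbf{Step 1: passage to a limit.} Let $\mathcal A$ be the $C^*$--algebra of bounded sequences $(A_n)$, $A_n\in\cB(\cH_n)$, modulo the sequences that tend to $0$ in norm. We regard $\mathcal A$ as acting in its universal representation, in which every state is a vector state. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\mathcal F\subseteq\mathcal A$, and there are unit vectors $x_k$ with $Ax_k\to0$ for each $A\in\mathcal F$, then some unit vector is annihilated by every $A\in\mathcal F$.
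\end{itemize}
Indeed, a weak$^*$ cluster point of the states $\langle\,\cdot\,x_k,x_k\rangle$ is a vector state that vanishes on $A^*A$ for every $A\in\mathcal F$.

Let $\bS$ and $D_j$ be the classes of $(\bT_n)_n$ and $(D_{n,j})_n$. Then $\bS$ is commuting, and by Lemma \ref{cont}, $\bS^{(j)}$ is the class of $(\bT_n^{(j)})_n$. For fixed $j$ and $\bl$, conditions (a) and (b) are operator inequalities, so they hold for $\bS$ and $(D_j)$. Each $D_j$ is positive. It is not invertible, since $\min\sigma(D_{n,j})\to0$ as $n\to\infty$. By $(*)$,
\[
\cN_j:=\ker D_j\ne0\qquad(j\ge0).
\]
Define
\[
\cN_j^k:=\{x:(\bS^{(j)})^\alpha x\in\cN_j\text{ whenever }|\alpha|\le k\},
\]
so that $\cN_j^0=\cN_j$.

\medskip
\textbf{Step 2: if $\cN_{j+1}^k\ne0$, then $\cN_j^{k+1}\ne0$.} Write $\bm W:=\bS^{(j)}$ and $\widetilde{\bm W}:=\bS^{(j+1)}$, and let $P$, $Q$ and $C_\rho$ be the operators associated with $\bm W$. Let $\cM$ be the closed linear span of
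\[
\{C_\rho x:\ x\in\cN_{j+1},\ 1\le\rho\le2\}.
\]
For $x\in\cN_{j+1}$, condition (a) gives $\langle\Gamma_{\bm W}(D_j)x,x\rangle=0$. The corresponding integrand in \eqref{Gamma} is a sum of nonnegative continuous functions of $\rho$, so each of them vanishes on $[1,2]$. Therefore
\begin{equation}\label{Minc}
\cM\subseteq\cN_j\qquad\text{and}\qquad W_i\cM\subseteq\cN_j\quad(1\le i\le d).
\end{equation}

For $1<\rho\le2$ we have
\[
(I+P^2)^{-1}C_\rho=\frac{\rho C_\rho-C_1}{\rho-1}.
\]
Together with continuity at $\rho=1$, this shows that $\cM$ is invariant under the self-adjoint operator $(I+P^2)^{-1}$. Hence $\cM$ reduces $P$. By \eqref{Minc} and (b) with $\bl=\bm0$, the operator $P$ is bounded below on $\cM$. Thus $P^t\cM=\cM$. Moreover,
\begin{equation}\label{pull}
\text{if $P^tv\in\cM$ or $C_1v\in\cM$, then $Qv\in\cM$,}
\end{equation}
because in either case the component of $v$ in $\cM^\perp$ lies in $\ker P$. In particular, $Q\cN_{j+1}\subseteq\cM$.

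Now take $0\ne x\in\cN_{j+1}^k$. If $Qx=0$, then $\widetilde{\bm W}x=0$ by \eqref{basic}, and $D_{j+1}x=0$; this contradicts (b). So $Qx$ is a nonzero vector of $\cM$, and there is $0\ne y\in\cM$ with $P^ty=Qx$. For $|\alpha|\le k$, \eqref{basic} gives
\[
P^t\bm W^\alpha y=\widetilde{\bm W}^\alpha Qx=Q\widetilde{\bm W}^\alpha x\in Q\cN_{j+1}\subseteq\cM .
\]
By \eqref{pull}, $Q\bm W^\alpha y\in\cM$. By \eqref{Minc}, it follows that $W_i\bm W^\alpha y=W_iQ\bm W^\alpha y\in\cN_j$ for every $i$. Since also $y\in\cM\subseteq\cN_j$, we conclude that $y\in\cN_j^{k+1}$.

\medskip
\textbf{Step 3: conclusion.} Starting from $\cN_k^0\ne0$ and applying Step 2 $k$ times, we find that $\cN_0^k\ne0$ for every $k$. Choose unit vectors $x_k\in\cN_0^k$, and apply $(*)$ to the family of all $D_0\bS^\alpha$. It follows that $\mathcal L:=\bigcap_k\cN_0^k$ is nonzero. This closed subspace is invariant under $\bS$ and is contained in $\ker D_0$. By (S1), applied to $\bS|_{\mathcal L}$, there are $\bl\in\C^d$ and unit vectors $v_k\in\ker D_0$ with $\|(\bS-\bl)v_k\|\to0$. This contradicts (b).
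\end{proof}

\subsection{The limit of the norms}

\begin{lemma}\label{local}
Let $K=\sigma_T(\bT)$, let $F\in M_m(\cO(K))$ be divisible, and choose $a_{\bmu}$ as in Lemma \ref{div}(iii). For each $\bmu\in\C^d$ there is $L_{\bmu}>0$ such that
\begin{equation}\label{lip}
\|(F(\bT^{(n)})-a_{\bmu})x\|\le L_{\bmu}\|(\bT^{(n)}-\bmu)x\|\qquad(n\ge0,\ x\in\cH^m).
\end{equation}
Moreover, for each $\eta>0$ there is $\delta>0$, independent of $n$, with the following property. If $\|x\|=1$ and $\|(\bT^{(n)}-\bl)x\|\le\delta$ for some $\bl\in\C^d$, then $\|F(\bT^{(n)})x-a_{\bmu}x\|\le\eta$ for some $\bmu\in\C^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{step}, $\|G_{\bmu,i}(\bT^{(n)})\|\le\|G_{\bmu,i}(\bT)\|$. So \eqref{hefer} gives \eqref{lip} with $L_{\bmu}:=1+\sum_i\|G_{\bmu,i}(\bT)\|$.

Cover the closed ball of radius $\|\bT\|_2+1$ about $\bm0$ by finitely many open balls with centers $\bmu$ and radii $\eta/(2L_{\bmu})$. Let $\delta$ be the minimum of $1$ and these radii. If $x$ and $\bl$ are as in the statement, then $\|\bl\|_2\le\|\bT\|_2+1$, so $\bl$ lies in one of the balls. For its center $\bmu$ we have $\|(\bT^{(n)}-\bmu)x\|\le\eta/L_{\bmu}$, and \eqref{lip} applies.
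\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA2}]
Put $X_n:=F(\bT^{(n)})$ and $c_n:=\|X_n\|$. By Lemma \ref{step}, $c_n$ decreases to a limit $c$. For unit vectors $u,v\in\C^m$, let $g:=\langle Fu,v\rangle$. Then $c_n\ge\|g(\bT^{(n)})\|\ge\|g\|_K$ by (S3) and (S4). Hence $c\ge\|F\|_K$.

Suppose that $c>\|F\|_K$. Choose $\eta>0$ with $b:=\|F\|_K+\eta<c$, take $\delta$ from Lemma \ref{local}, and put $\varepsilon:=\min\{\delta^2,1-b^2/c^2\}$. Fix $n$. We apply Lemma \ref{maxprin}, with $R=\|\bT\|_2+1$, to the tuple $\bT^{(n)}$ acting on $\cH^m$ and the operators
\[
D_j:=I-c_n^{-2}X_{n+j}^*X_{n+j}\qquad(j\ge0).
\]
Lemma \ref{step} gives $0\le D_j\le I$ and (a). To check (b), let $\|x\|=1$. If $\|(\bT^{(n+j)}-\bl)x\|>\delta$, there is nothing to prove. Otherwise $\|X_{n+j}x\|\le b$ by Lemma \ref{local}, and so $\langle D_jx,x\rangle\ge1-b^2/c^2$.

We obtain an integer $N$, independent of $n$, such that $D_j\ge\frac1NI$ for some $j\le N$. Therefore
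\[
c_{n+N}^2\le c_{n+j}^2\le\Big(1-\frac1N\Big)c_n^2 .
\]
Letting $n\to\infty$ gives $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corW}]
Part (ii) is the case $F(z)=(z-\lambda)^{-1}$ of Theorem \ref{thmA}. For (i), let $K=\sigma_T(\bT)$, and recall that every operator $A$ satisfies
\[
\sup_{\|x\|=1}\re\langle Ax,x\rangle=\inf_{r>0}\big(\|rI+A\|-r\big).
\]
Apply this to $A=\ell(\bT^{(n)})$, where $\ell$ is a complex linear functional on $\C^d$. By Theorem \ref{thmA}, the supremum of $\re\ell$ over the joint numerical range of $\bT^{(n)}$ is nonincreasing in $n$, and its limit is
\[
\inf_{r>0}\inf_{n}\big(\|rI+\ell(\bT^{(n)})\|-r\big)=\inf_{r>0}\big(\|r+\ell\|_K-r\big)=\max_K\re\ell .
\]
A compact convex set is determined by its support function, so (i) follows.
\end{proof}

\section{Convergence of the Iterated Generalized Spherical Aluthge Transform}\label{Conv}

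\subsection{Spectral idempotents}

The characteristic function of a relatively open and closed subset of $K$ defines an idempotent of $\cO(K)$.

\begin{theorem}\label{thmE}
Let $\bT$ be a commuting $d$--tuple, let $K=\sigma_T(\bT)$, and let $\chi\in\cO(K)$ be a divisible idempotent. Then there are an orthogonal projection $E$ and constants $M>0$ and $0<\theta<1$ such that
\[
\|\chi(\bT^{(n)})-E\|\le M\theta^n\qquad(n\ge0).
\]
In particular, this holds for every Riesz idempotent of every single operator.
\end{theorem}

The idea of controlling the iterates through the fast convergence of their spectral idempotents comes from \cite{APS}, where it is carried out for a matrix by means of the stable manifold theorem. M. Izumi \cite{Izu} uses a related separation of fast variables for matrix flows. We use Lemma \ref{maxprin} instead.

Put
\[
h:=2\chi-1,\qquad J_n:=h(\bT^{(n)}),\qquad \kappa_n:=\|J_n\|^2,\qquad R:=\|\bT\|_2+1.
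\]
The germ $h$ is divisible, and Lemma \ref{div}(iii) lets us take its constants $a_{\bmu}$ in $\{1,-1\}$. Since $J_n^2=I$, we have $\kappa_n\ge1$ and
\begin{equation}\label{JJ}
\kappa_n^{-1}I\le J_n^*J_n\le\kappa_nI,\qquad\text{whence}\qquad\|J_n^*J_n-I\|\le\kappa_n-1 .
\end{equation}
By Lemma \ref{step}, $\kappa_n$ is nonincreasing.

\begin{lemma}\label{decay}
There is $N\ge1$ such that $\kappa_{n+N}-1\le(1-\frac1N)(\kappa_n-1)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{local} for $F=h$ and $\eta=\frac13$. Put $\varepsilon:=\min\{\delta^2,\frac14\}$ and $N:=N(d,t,R,\varepsilon)$. Fix $n$ and write $\kappa:=\kappa_n$. If $\kappa=1$, the assertion follows from monotonicity. If $\kappa>1$, put
\[
D_j:=\frac{\kappa I-J_{n+j}^*J_{n+j}}{\kappa-\kappa^{-1}}\qquad(j\ge0).
\]
Then $0\le D_j\le I$ by \eqref{JJ}. Condition (a) of Lemma \ref{maxprin} holds for the tuple $\bT^{(n)}$ by Lemma \ref{step}.

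To verify (b), it suffices to consider a unit vector $x$ with $\|(\bT^{(n+j)}-\bl)x\|\le\delta$. Write $J:=J_{n+j}$ and $Y:=J^*J-I$. By Lemma \ref{local}, one of the two vectors $x'=\pm Jx$ satisfies $\|x'-x\|\le\frac13$. Since $J^2=I$, we have $J^*YJ=-Y$. Hence
\[
2\langle Yx,x\rangle=\langle Yx,x\rangle-\langle Yx',x'\rangle\le\|Y\|\,\|x-x'\|\,(\|x\|+\|x'\|)\le\kappa-1 .
\]
It follows that
\[
\langle D_jx,x\rangle=\frac{\kappa-1-\langle Yx,x\rangle}{\kappa-\kappa^{-1}}\ge\frac{\kappa}{2(\kappa+1)}\ge\frac14 .
\]
Lemma \ref{maxprin} now gives $j\le N$ with $D_j\ge\frac1NI$. Thus
\[
\kappa_{n+N}\le\kappa_{n+j}\le\kappa-\frac{\kappa-\kappa^{-1}}N\le\kappa-\frac{\kappa-1}N .\qedhere
\]
\end{proof}

\begin{lemma}\label{incr}
There is $M>0$ such that $\|J_{n+1}-J_n\|\le M(\kappa_n-1)^{t(1-t)/2}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Below, $M_1,M_2,M_3$ are constants independent of $n$. Let $P$ be the positive factor of $\bT^{(n)}$. Write $J:=J_n$, $Z:=J_{n+1}-J_n$ and $\tau:=\kappa_n-1\le\kappa_0-1$.

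Apply \eqref{lip} with $\bmu=\bm0$ at the indices $n$ and $n+1$. Together with \eqref{small}, this gives
\begin{equation}\label{low}
\|Zx\|\le M_1\|P^{1-t}x\|\qquad(x\in\cH).
\end{equation}

Next, let $J=U|J|$ be the polar decomposition. Then $U$ is unitary, and $\|J-U\|\le\tau$ by \eqref{JJ}. Since $J$ commutes with $\bT^{(n)}$,
\[
\|J^*P^2J-P^2\|=\Big\|\sum_i(T_i^{(n)})^*(J^*J-I)T_i^{(n)}\Big\|\le R^2\tau .
\]
Hence $\|U^*P^2U-P^2\|\le M_2\tau$. For positive operators $A,B$ and $0<s<1$, operator monotonicity of the power $s$ gives $\|A^s-B^s\|\le\|A-B\|^s$. Taking $s=t/2$, we get $\|P^tU-UP^t\|\le(M_2\tau)^{t/2}$. Since $J_{n+1}P^t=P^tJ$ by \eqref{basic} and (S3), it follows that
\begin{equation}\label{high}
\|ZP^t\|=\|P^tJ-JP^t\|\le(M_2\tau)^{t/2}+2R^t\tau\le M_3\tau^{t/2}.
\end{equation}

For $r>0$, use \eqref{low} on the spectral subspace of $P$ for $[0,r]$, and \eqref{high} on its orthogonal complement. This yields
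\[
\|Z\|\le M_1r^{1-t}+M_3\tau^{t/2}r^{-t}.
\]
Take $r=\tau^{t/2}$ if $\tau>0$, and let $r\to0$ if $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
By Lemmas \ref{decay} and \ref{incr}, both $\kappa_n-1$ and $\|J_{n+1}-J_n\|$ decay geometrically. So $J_n$ converges at a geometric rate to an operator $J$ with $J^2=I$ and $\|J\|=1$. Such an operator is an invertible isometry, and hence $J^*=J^{-1}=J$. Take $E:=(I+J)/2$.
\end{proof}

\subsection{Convergence when the spectrum is totally disconnected}

\begin{proof}[Proof of Theorem \ref{thmB}, $(i)\Rightarrow(ii)$]
Let $\sigma_T(\bT)=K$ be totally disconnected. By Lemma \ref{div}(ii), Theorem \ref{thmA2} applies to every germ in $\cO(K)$, and Theorem \ref{thmE} to every idempotent.

Let $\mathcal E$ be the linear span of the characteristic functions of the relatively open and closed subsets of $K$. It is a dense $*$--subalgebra of $C(K)$, and we also regard it as an algebra of locally constant germs. By Theorem \ref{thmE}, the norm limit
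\[
\pi(g):=\lim_{n\to\infty}g(\bT^{(n)})\qquad(g\in\mathcal E)
\]
exists. The map $\pi$ is a unital homomorphism. It preserves adjoints, because it sends characteristic functions to orthogonal projections, and it is isometric by Theorem \ref{thmA2}. Therefore $\pi$ extends to an isometric $*$--homomorphism $C(K)\to\cB(\cH)$.

For $g\in\mathcal E$, Theorem \ref{thmA2} applied to $z_i-g$ gives
\[
\limsup_{n\to\infty}\|T_i^{(n)}-\pi(z_i)\|\le\lim_{n\to\infty}\|(z_i-g)(\bT^{(n)})\|+\|\pi(g-z_i)\|=2\|z_i-g\|_K .
\]
The right side can be made arbitrarily small. Hence $\bT^{(n)}$ converges in norm to $(\pi(z_1),\dots,\pi(z_d))$. This is a commuting normal tuple, and its joint spectrum is $K$ because $\pi$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
If every $\sigma(T_i)$ is countable, then $\sigma_T(\bT)$ is countable by (S1), and hence totally disconnected. This proves the first assertion.

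Let $\bT_k\to\bT$ in norm, where all the tuples have totally disconnected Taylor spectrum. Put $\bS:=\bT\oplus\bigoplus_k\bT_k$. By (S2), the compact set $\sigma_T(\bS)$ is a countable union of compact zero-dimensional sets. By the sum theorem for dimension zero \cite[Chapter II]{HuWa}, it is zero-dimensional, and hence totally disconnected. So $\bS^{(n)}$ converges in norm. This means that $\bT_k^{(n)}\to\Delta_t^{(\infty)}(\bT_k)$ uniformly in $k$. Since each $\Delta_t^{(n)}$ is continuous, $\Delta_t^{(\infty)}(\bT_k)\to\Delta_t^{(\infty)}(\bT)$.
\end{proof}

\subsection{Divergence when the spectrum is not totally disconnected}

We need the description of the norm closure of the nilpotent operators, due to C. Apostol, C. Foia\c{s} and D. Voiculescu.

\begin{lemma}[\cite{AFV}]\label{nilp}
An operator $B$ on a separable infinite dimensional Hilbert space is a norm limit of nilpotent operators if and only if its spectrum and essential spectrum are connected and contain $0$, and $B-z$ has index $0$ whenever it is semi-Fredholm.
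\end{lemma}

Suppose that some connected component $K_0$ of $K$ contains two distinct points $\bl$ and $\bmu$. Let $\Lambda$ be a countable dense subset of $K$. Let $\bN$ be a diagonal $d$--tuple on a separable space whose joint eigenvalues are the points of $\Lambda$, each with infinite multiplicity. Then $\sigma_\ell(\bN)=\sigma_T(\bN)=K$.

Fix a separable infinite dimensional space $\cH$ and a unit vector $e\in\cH$. For $\bz\in\{\bl,\bmu\}$, let $\cX_{\bz}$ be the set of all tuples on $\cH$ of the form
\[
\bT=\bm p(Z)\oplus\bN'
\]
relative to some orthogonal decomposition $\cH=\cH'\oplus\cH''$ with $e\in\cH'$. Here $Z\in\cB(\cH')$ is nilpotent, $\bm p:\C\to\C^d$ is a polynomial map with $\bm p(0)=\bz$, and $\bN'$ is unitarily equivalent to $\bN$. The set $\cX_{\bz}$ is nonempty. By (S1), $\sigma_T(\bm p(Z))=\{\bz\}$, so the iterates of $\bm p(Z)$ converge to $\bz I$ by Theorem \ref{thmA}. Hence every $\bT\in\cX_{\bz}$ satisfies
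\begin{equation}\label{type}
\sigma_\ell(\bT)=\sigma_T(\bT)=K\qquad\text{and}\qquad\langle\bT^{(n)}e,e\rangle\longrightarrow\bz .
\end{equation}

\begin{lemma}\label{closure}
The sets $\cX_{\bl}$ and $\cX_{\bmu}$ have the same norm closure.
\end{lemma}

\begin{proof}
By symmetry, it suffices to approximate a given $\bT=\bm p(Z)\oplus\bN'\in\cX_{\bl}$ by elements of $\cX_{\bmu}$. Choose $r\ge1$ with $Z^r=0$, and let $\varepsilon>0$.

The open $\varepsilon$--neighborhood $G$ of $K_0$ is connected, so there is a path $\gamma:[0,1]\to G$ from $\bl$ to $\bmu$. The map $\gamma-\bm p$ vanishes at $0$. By the Stone--Weierstrass theorem, it is a uniform limit on $[0,1]$ of polynomial maps divisible by $s^r$. After adding a small vector multiple of $s^r$ to correct the value at $1$, we obtain a polynomial map $\bm q$ such that
\[
s^r\text{ divides }\bm q-\bm p,\qquad\bm q([0,1])\subseteq G,\qquad\bm q(1)=\bmu .
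\]
In particular, $\bm q(Z)=\bm p(Z)$.

Let $A:=\diag(s_1,s_2,\dots)$, where $(s_k)$ is dense in $[0,1]$. Choose $\bz_k\in\Lambda$ with $\|\bm q(s_k)-\bz_k\|_2<\varepsilon$. Since all multiplicities are infinite, we can split $\cH''$ so that $\bN'=\diag(\bz_k)\oplus\bN''$, with $\bN''$ unitarily equivalent to $\bN$. Then
\[
\big\|\bT-\big(\bm q(Z\oplus A)\oplus\bN''\big)\big\|_2\le\varepsilon .
\]

The operator $B:=I-(Z\oplus A)$ has spectrum $[0,1]$. For $z\in[0,1]$, the self-adjoint summand $I-A-z$ does not have closed range, so $B-z$ is not semi-Fredholm. By Lemma \ref{nilp}, there are nilpotent operators $Z_k$ converging to $B$ in norm. Put $\widetilde{\bm p}(s):=\bm q(1-s)$, so that $\widetilde{\bm p}(0)=\bmu$. The tuples $\widetilde{\bm p}(Z_k)\oplus\bN''$ belong to $\cX_{\bmu}$, and they converge to $\bm q(Z\oplus A)\oplus\bN''$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thmB}]
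The implication $(ii)\Rightarrow(iii)$ is trivial. Suppose that (i) fails, and let $\cX$ be the common closure in Lemma \ref{closure}. It is a nonempty complete metric space of commuting tuples. Being bounded below is an open condition, so \eqref{type} gives $K\subseteq\sigma_\ell(\bT)$ for every $\bT\in\cX$.

For $k\ge1$ and $\bz\in\{\bl,\bmu\}$, consider the sets
\begin{align*}
\mathcal U_k&:=\{\bT\in\cX:\ \dist(\bm z,K)<1/k\text{ for all }\bm z\in\sigma_T(\bT)\},\\
\mathcal V_{k,\bz}&:=\{\bT\in\cX:\ \|\langle\bT^{(n)}e,e\rangle-\bz\|_2<1/k\text{ for some }n\ge k\}.
\end{align*}
They are open in $\cX$, by (S2) and Lemma \ref{cont} respectively. By \eqref{type}, both contain $\cX_{\bz}$, so they are dense. By Baire's theorem, some tuple $\bT$ belongs to all of them. For this tuple $\sigma_T(\bT)=K$, and the sequence $\langle\bT^{(n)}e,e\rangle$ accumulates at both $\bl$ and $\bmu$. Thus (iii) fails.
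\end{proof}

\begin{remark}
We do not know whether \eqref{main} holds for every $F$ holomorphic near $\sigma_T(\bT)$ when $d\ge2$. For a non-divisible $F$, our argument shows only that the limit exists and is at least the right side of \eqref{main}. By Lemma \ref{div}, there are no such $F$ when $d=1$, when $\sigma_T(\bT)$ has a basis of pseudoconvex neighborhoods, or when $\sigma_T(\bT)$ is totally disconnected. \qed
\end{remark}

\end{document}
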